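\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\ct}{\mathrm{ct}}
\DeclareMathOperator{\Cer}{Cer}
\DeclareMathOperator{\Griff}{Griff}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}

\title{The Ceresa cycle of curves with given $p$-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ceresa cycle of the generic curve of genus $g\geq 3$ has infinite order modulo algebraic equivalence.
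In characteristic $p$, that curve is ordinary.
We prove that the same conclusion holds at the generic point of every component of every $p$-rank stratum of $\M_g$, for all $g\geq 4$ and all $p$.
It also holds when $g=3$ and the $p$-rank is at least $2$.
More strongly, for each $N$ prime to $p$, each of these components contains a Zariski dense set of curves over $\overline{\F}_p$ whose Ceresa cycle has order divisible by $N$ in the Griffiths group.
The proofs use the boundary of $\M_g$ to compute the monodromy of an $\ell$-adic Abel--Jacobi class, and the Newton polygon to obstruct algebraic equivalence.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth projective curve of genus $g\geq 3$ over an algebraically closed field, embedded in its Jacobian $J_X$.
The cycle $[X]-[-1]_*[X]$ is homologically trivial.
Its class $\Cer(X)$ modulo algebraic equivalence does not depend on the base point of the embedding, and vanishes if $X$ is hyperelliptic.
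Ceresa \cite{Ce} proved that $\Cer(X)\neq 0$ for a very general complex curve; in fact it has infinite order.
Fakhruddin \cite{Fa} extended this to the generic curve in characteristic $p$.

In characteristic $p$, the moduli space $\M_g$ is the union of the strata $\M_g^f$ of curves with $p$-rank $f$, for $0\leq f\leq g$.
One would like to know which properties of the generic curve survive on these strata.
For $\ell$-adic monodromy and its consequences, this was studied by Achter and Pries \cite{AP}.
For the Ceresa cycle, Fakhruddin's theorem is the case $f=g$.
It does not imply anything for $f<g$, since a cycle can become algebraically trivial after specialization.

In this paper, we answer the question for all $f$ when $g\geq 4$.
Let $k=\overline{\F}_p$ and let $S$ be an irreducible component of $\M_g^f$ over $k$.
Consider the following properties.
\begin{description}
\item[(G)] If $X$ is a geometric generic point of $S$, then $\Cer(X)$ has infinite order.
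\item[(F)] For every $N\geq 1$ prime to $p$, the curves $X\in S(k)$ for which the order of $\Cer(X)$ is divisible by $N$ are Zariski dense in $S$.
\end{description}
For curves over $k$, the order of $\Cer(X)$ is finite by a theorem of Soul\'e \cite{So}.
Our results hold for every prime $p$.

\begin{description}
\item[Theorem \ref{Tpositive}:]
Every component of $\M_g^f$ satisfies (F) and (G) if $g\geq 3$ and $f\geq 2$, or if $g\geq 4$ and $f=1$.
\item[Theorem \ref{Tzero}:]
Every component of $\M_g^0$ satisfies (F) and (G) if $g\geq 4$.
\end{description}

In particular, for all $g\geq 4$ and $0\leq f\leq g$, there are curves of genus $g$ and $p$-rank $f$ over $\overline{\F}_p$ which are not algebraically equivalent to their negatives.
The two pairs $(g,f)=(3,0)$ and $(3,1)$ are not covered.

The proofs have three steps.
First, we show that the $\ell$-adic Abel--Jacobi class of the Ceresa cycle is non-zero on $S$, by moving the point of attachment of an elliptic tail.
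Second, irreducibility of the monodromy representation and the Chebotarev theorem produce points over finite fields at which this class is large in every eigenspace of Frobenius.
Third, if the three smallest slopes of $J_X$ add up to less than $1$, then one of the eigenvalues is not an algebraic integer, and algebraically trivial cycles contribute nothing to its eigenspace.

The use of irreducibility to separate homological from algebraic equivalence goes back to Griffiths; for the Ceresa cycle, see \cite{Ha}.
The detection of cycles by their $\ell$-adic classes over finite fields appears in \cite{Bl,BST}.
Our induction for the symplectic monodromy follows \cite{AP}.

Section \ref{Sback} fixes notation and recalls the results that we use.
Section \ref{Scrit} reduces (F) and (G) to an inequality on slopes, which is verified in Section \ref{Sresults}.
Section \ref{Squestions} discusses the cases which lie beyond the method.

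\section{Background}\label{Sback}

\subsection{Moduli spaces}

All moduli stacks are over $k=\overline{\F}_p$, and $\ell$ denotes a prime different from $p$.
Let $\M_g^{\ct}$ be the stack of stable curves of compact type and let $\M_{g,1}^{\ct}\to\M_g^{\ct}$ be its universal curve.
Let $\A_g$ be the stack of principally polarized abelian varieties of dimension $g$.
The Torelli morphism $\tau:\M_g^{\ct}\to\A_g$ is proper, and its restriction to $\M_g$ has finite fibers.

For an irreducible substack $S\subset\M_g$, write $\overline S$ for its closure in $\M_g^{\ct}$.
A \emph{cover} of $\overline S$ means a normal integral scheme $T$ with a finite surjective morphism $T\to\overline S$.
Covers exist by \cite[Thm.\ 16.6]{LMB}.
We use two standard facts about normal varieties: the inclusion of a dense open subset induces a surjection of fundamental groups, and a dominant morphism induces a homomorphism with open image; see, e.g., \cite[\S 2.3]{LW}.

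\subsection{The $p$-rank and the Newton polygon}\label{Snewton}

Let $\lambda_1\leq\cdots\leq\lambda_{2g}$ be the Newton slopes of an abelian variety $A$ of dimension $g$, listed with multiplicity.
The $p$-rank of $A$ is the multiplicity of the slope $0$.
For $g\geq 3$, put
\[
\sigma(A)=\lambda_1+\lambda_2+\lambda_3,
\]
and write $\sigma(X)=\sigma(J_X)$.
By Grothendieck's specialization theorem \cite[Thm.\ 2.3.1]{Ka}, the condition $\sigma<1$ is open in families.

For $g\geq 2$, the locus of $p$-rank at most $f$ in $\M_g^{\ct}$ is pure of dimension $2g-3+f$ \cite[Thm.\ 2.3]{FvdG}.
Its components are the closures of the components of $\M_g^f$ \cite[Lemma 3.2]{AP}.
The $p$-rank $f$ stratum of $\A_g$ is pure of codimension $g-f$ \cite{NO}.

For $p$-rank $0$ and small $g$, we need the following facts from \cite{LO,Oo,CO}.
In $\A_3$, the supersingular locus has dimension $2$, and the only other Newton polygon of $p$-rank $0$ has slopes $1/3$ and $2/3$.
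In $\A_4$, the Newton polygons of $p$-rank $0$ have slope sets $\{1/4,3/4\}$, $\{1/3,1/2,2/3\}$ and $\{1/2\}$.
The union $W$ of the last two strata is closed and irreducible of dimension $5$.

\subsection{The Ceresa cycle}\label{Sceresa}

Let $\Griff_1(J_X)$ be the group of homologically trivial $1$-cycles on $J_X$, with integer coefficients, modulo algebraic equivalence.
Thus $\Cer(X)\in\Griff_1(J_X)$.

To work in families, we use a map which needs no base point.
Put $d=2g-2$.
Let $X$ be of compact type and let $y$ be a smooth point of $X$.
The line bundle $\mathcal O_X(dy)\otimes\omega_X^{-1}$ has a unique twist by components of $X$ which has degree zero on every component; call it $\varphi(y)\in J_X$.
On the universal curve over $\M_{g,1}^{\ct}$, these twists are given by a linear combination of boundary divisors.
So $\varphi$ defines a morphism from the universal curve over $\M_g^{\ct}$ to the universal Jacobian.

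Suppose $X$ is smooth, and put
\[
Z_X=\varphi_*[X]-[-1]_*\varphi_*[X].
\]
Up to translation, $\varphi$ is the composition of an Abel map with multiplication by $d$.
The class of $Z_X$ in $\Griff_1(J_X)$ is therefore $[d]_*\Cer(X)$.
In particular, if $n\Cer(X)=0$, then $nZ_X$ is algebraically trivial.

\subsection{The boundary of the $p$-rank strata}\label{Sboundary}

Suppose $g=g_1+g_2$ with $g_1,g_2\geq 1$.
The clutching morphism
\[
\kappa:\M_{g_1,1}^{\ct}\times\M_{g_2,1}^{\ct}\to\M_g^{\ct}
\]
is finite and representable, and \'etale locally on the source it is the inclusion of a Cartier divisor.
The Jacobian of $\kappa(X_1,X_2)$ is $J_{X_1}\times J_{X_2}$.
We use the following result.

\begin{proposition}[{\cite[Prop.\ 3.4]{AP}}]\label{PAP}
Let $S$ be a component of $\M_g^f$.
Suppose $f=f_1+f_2$ with $0\leq f_i\leq g_i$.
Then there are components $S_i$ of the $p$-rank $f_i$ stratum of $\M_{g_i,1}$ such that $\kappa(S_1\times S_2)\subset\overline S$.
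\end{proposition}

If $g_i\geq 2$, then $S_i$ is the whole universal curve over a component of $\M_{g_i}^{f_i}$, and the same is true of the closures.
So the point of attachment can be moved freely without leaving $\overline S$.

\section{Monodromy and a Criterion}\label{Scrit}

In this section, $g\geq 3$ and $S$ is an irreducible component of $\M_g^f$.

\subsection{The $\ell$-adic class}

Let $T$ be a scheme of finite type over $k$ or over a finite field.
Let $\pi:\mathcal C\to T$ be a stable curve of compact type and genus $g$, with Jacobian $h:\mathcal J\to T$.
Let $P\subset R^3h_*\Z_\ell=\bigwedge^3R^1h_*\Z_\ell$ be the kernel of contraction with the polarization, and put
\[
L=\Hom(P,\Z_\ell(-1)).
\]
This is a quotient of $R^{2g-3}h_*\Z_\ell(g-1)\cong(\bigwedge^3T_\ell\mathcal J)(-1)$, and
\begin{equation}\label{Esplit}
\Bigl(\textstyle\bigwedge^3T_\ell\mathcal J\Bigr)(-1)\otimes\Q_\ell\cong(L\oplus T_\ell\mathcal J)\otimes\Q_\ell .
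\end{equation}
We also write $L$ for a stalk.
Then $L\otimes\Q_\ell$ is an algebraic representation of $\GSp_{2g}$ whose restriction to $\Sp_{2g}$ is irreducible and non-trivial.

Composing $\varphi^*$ with the trace map of $\pi$ gives an element
\[
z\in\Hom(Rh_*\Z_\ell,\Z_\ell(-1)[-2])=H^{2g-2}(\mathcal J,\Z_\ell(g-1)),
\]
where the equality is relative Poincar\'e duality.
Since $[-1]$ acts trivially on $R^{2g-2}h_*\Z_\ell$, the element $z-[-1]^*z$ lies in the first step of the Leray filtration.
It thus determines a class in $H^1(T,R^{2g-3}h_*\Z_\ell(g-1))$.
Let
\[
c_T\in H^1(T,L)
\]
be the image of that class.
The construction commutes with base change.

If $T$ is the spectrum of a finite field and $\mathcal C=X$ is smooth, then $z$ is the cycle class of $\varphi_*[X]$.
In this case, $c_T$ is the image in $H^1(T,L)$ of the $\ell$-adic Abel--Jacobi class of $Z_X$.
Recall that the Abel--Jacobi map is compatible with rational equivalence, correspondences and extension of the base field \cite[\S 9]{Ja}.

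\begin{lemma}\label{Lnonzero}
If $T$ is a cover of $\overline S$, then $c_T$ is non-zero in $H^1(T,L\otimes\Q_\ell)$.
\end{lemma}

\begin{proof}
By Proposition \ref{PAP}, there are a smooth curve $Y$ of genus $g-1$ and an elliptic curve $(E,o)$ such that $\overline S$ contains $\kappa((Y,x),(E,o))$ for all $x\in Y$.
This is a family over $B=Y$.
After a finite surjective base change $B'\to B$ of smooth projective curves, it is pulled back from $T$.
Such a base change is injective on cohomology with rational coefficients.
So it suffices to show that $c_B\neq 0$ in $H^1(B,L\otimes\Q_\ell)$.

The Jacobian of the family is constant, equal to $J=J_Y\times E$.
Omit the Tate twists.
By the K\"unneth formula, $c_B$ is $\pm 2$ times the restriction to $P$ of the map
\[
\mu=\pi_*\varphi^*:H^3(J,\Q_\ell)\to H^1(B,\Q_\ell).
\]
The total space of the family has two components, $Y\times B$ and $E\times B$.
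Let $K_Y$ be the canonical class of $Y$, which has degree $d-2$.
The definition of $\varphi$ gives
\begin{align*}
\varphi(y,x)&=(dy-2x-K_Y,\ 0) && \text{on } Y\times B,\\
\varphi(y,x)&=((d-2)x-K_Y,\ d(y-o)) && \text{on } E\times B.
\end{align*}
Choose $e,e'\in H^1(E,\Q_\ell)$ and $a,a'\in H^1(Y,\Q_\ell)$ with $\langle e,e'\rangle=\langle a,a'\rangle=1$.
Since $Y$ has genus at least $2$, there is a non-zero $b\in H^1(Y,\Q_\ell)$ orthogonal to $a$ and $a'$.
The element
\[
w=(e\wedge e'-a\wedge a')\wedge b
\]
has contraction $b-b=0$, so it lies in $P\otimes\Q_\ell$.

On $Y\times B$, the classes $e$ and $e'$ pull back to zero.
The integral of $a\wedge a'\wedge b$ along $Y$ is $-2d^2b$.
On $E\times B$, the class $a\wedge a'\wedge b$ is pulled back from $H^3(B,\Q_\ell)=0$.
The integral of $e\wedge e'\wedge b$ along $E$ is $d^2(d-2)b$.
Hence $\mu(w)=2d^2b+d^2(d-2)b=d^3b\neq 0$.
\end{proof}

\subsection{Monodromy}

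The next lemma is a version of \cite[Thm.\ 4.5]{AP} for normal varieties which dominate $\overline S$.
We include the argument because $S$ itself is not assumed to be normal.

\begin{lemma}\label{Lsp}
Let $T$ be a normal integral $k$-variety with a dominant morphism to $\overline S$.
Then the image of $\pi_1(T)$ in $\Sp_{2g}(\Z_\ell)$ is open.
\end{lemma}

\begin{proof}
Any two such varieties are dominated by a third, so the statement does not depend on $T$.
We use induction on $g$, for all $f$ at once.

Let $g=3$.
Then $\tau(S)$ has dimension $3+f$, so it is dense in a component of the $p$-rank $f$ stratum of $\A_3$.
No such component is supersingular.
Add a level structure prime to $p\ell$.
The smooth locus of the reduced stratum is stable under the $\ell$-adic Hecke correspondences.
By Chai's theorem \cite[Prop.\ 4.4]{Ch}, a component of a smooth Hecke-stable subvariety which is not contained in the supersingular locus has $\ell$-adic monodromy $\Sp_6(\Z_\ell)$.
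This settles the case $g=3$.

Let $g\geq 4$ and take $T$ to be a cover of $\overline S$.
Applying Proposition \ref{PAP} twice, we find a point $t\in T(k)$ whose curve has two elliptic tails $E$ and $E'$.
Let $\mathfrak g\subset\mathfrak{sp}_{2g}$ be the Lie algebra of the image of $\pi_1(T,t)$.
The tail $E$ gives a point above $t$ of
\[
T\times_{\M_g^{\ct}}(\M_{1,1}\times\M_{g-1,1}^{\ct}).
\]
Let $D$ be the normalization of an irreducible component through this point.
By Section \ref{Sboundary}, $\dim D\geq\dim T-1=2g-4+f$.

The map from $D$ to $\M_{1,1}\times\M_{g-1,1}^{\ct}$ is finite.
Its image lies in the locus where the two $p$-ranks add up to at most $f$.
This locus is a union of products of closed $p$-rank strata, each pure of dimension $2g-4+f$.
Thus $D$ dominates the closure of a component of a $p$-rank stratum of $\M_{g-1}$.

Write $E^\perp$ for the orthogonal complement of the rational Tate module of $E$.
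The Lie algebra of the monodromy of $D$ lies in $\mathfrak{sl}_2\oplus\mathfrak{sp}(E^\perp)$, and it surjects onto the second factor by induction.
That factor is simple of dimension greater than $3$, so the kernel of the first projection is all of $\mathfrak{sp}(E^\perp)$.
Hence $\mathfrak{sp}(E^\perp)\subset\mathfrak g$.
In the same way, $\mathfrak{sp}(E'^\perp)\subset\mathfrak g$.
These two subalgebras generate $\mathfrak{sp}_{2g}$, because $E^\perp\cap E'^\perp$ is a non-zero symplectic subspace.
\end{proof}

Suppose $T$ is connected.
A cocycle representing $c_T$, together with the action on the Tate module, defines a continuous homomorphism
\[
\rho_\ell:\pi_1(T)\to L\rtimes\GSp_{2g}(\Z_\ell).
\]

\begin{proposition}\label{Popen}
If $T$ is a cover of $\overline S$, then $\rho_\ell(\pi_1(T))$ is open in $L\rtimes\Sp_{2g}(\Z_\ell)$.
\end{proposition}

\begin{proof}
Let $G$ be the image of $\rho_\ell$.
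Its projection $\Gamma$ to $\Sp_{2g}(\Z_\ell)$ is open by Lemma \ref{Lsp}.
The closed subgroup $G\cap L$ is stable under $\Gamma$.
By irreducibility, it is either zero or open in $L$.
If it is zero, then $c_T$ is inflated from $H^1(\Gamma,L)$.
But $H^1(\Gamma,L\otimes\Q_\ell)$ injects into $H^1(\mathfrak{sp}_{2g},L\otimes\Q_\ell)$ by Lazard's comparison theorem \cite[V.2.4.10]{La}, and the latter vanishes by Whitehead's lemma.
This contradicts Lemma \ref{Lnonzero}.
So $G\cap L$ is open in $L$, and $G$ is open.
\end{proof}

\subsection{The criterion}

Let $\overline{\Z}_\ell$ be the ring of integers of $\overline{\Q}_\ell$, with absolute value normalized by $|\ell|=\ell^{-1}$.
Let $m\geq 1$.
Say that $(v,\gamma)\in L\rtimes\GSp_{2g}(\Z_\ell)$ is \emph{$m$-deep} if, for every eigenvalue $\beta$ of $\gamma$ on $L$, there is a $\Z_\ell$-linear map $u:L\to\overline{\Z}_\ell$ such that
\begin{equation}\label{Edeep}
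u\circ\gamma=\beta u\qquad\text{and}\qquad|\beta-1|<\ell^{-m}|u(v)|.
\end{equation}

\begin{lemma}\label{Ldeep}
Every open subgroup $U$ of $L\rtimes\Sp_{2g}(\Z_\ell)$ meets an open subset of $L\rtimes\GSp_{2g}(\Z_\ell)$ which consists of $m$-deep elements.
\end{lemma}

\begin{proof}
Decompose $L\otimes\Q_\ell$ into weight spaces for the diagonal torus of $\GSp_{2g}$.
Choose $v_0\in U\cap L$ with non-zero component in every weight space.
For each weight $\chi$, choose a linear map $u_\chi:L\to\Z_\ell$ which vanishes on the other weight spaces and has $u_\chi(v_0)\neq 0$.
Next choose a regular diagonal element $\gamma_0\in U\cap\Sp_{2g}(\Z_\ell)$, so close to $1$ that
\[
|\chi(\gamma_0)-1|<\ell^{-m}|u_\chi(v_0)|\qquad\text{for all }\chi.
\]
Then $(v_0,\gamma_0)\in U$.

Since $\gamma_0$ is regular, the map $(\delta,\gamma_1)\mapsto\delta\gamma_1\delta^{-1}$, from the product of $\GSp_{2g}$ and its diagonal torus to $\GSp_{2g}$, is a submersion at $(1,\gamma_0)$.
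So every $\gamma$ near $\gamma_0$ has this form, with $\delta$ near $1$ and $\gamma_1$ near $\gamma_0$.
The eigenvalues of $\gamma$ on $L$ are the numbers $\chi(\gamma_1)$.
If $(v,\gamma)$ is close enough to $(v_0,\gamma_0)$, then the maps $u_\chi\circ\delta^{-1}$ satisfy (\ref{Edeep}).
\end{proof}

\begin{proposition}\label{Pcrit}
Suppose $\overline S$ contains a curve $X_0$ with $\sigma(X_0)<1$.
Then $S$ satisfies {\rm (F)} and {\rm (G)}.
\end{proposition}

\begin{proof}
Let $T$ be a cover of $\overline S$.

\medskip\noindent
(F) Fix $N$ prime to $p$, and choose $m\geq 1$ at least as large as every exponent in the factorization of $N$.
Let $S'\subset S$ be open and non-empty.
Since $\sigma<1$ is an open condition on the irreducible stack $\overline S$, we may shrink $S'$ so that it holds on $S'$.
Let $T'\subset T$ be the inverse image of $S'$.
The schemes $T'\subset T$ and the curve over $T$ have models $T_0'\subset T_0$ over a finite field.
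Use $c_{T_0}$ to define $\rho_\ell$ on $\pi_1(T_0)$ for each prime $\ell\mid N$.

We first choose a point of $T_0'$.
Some open subgroup of $\pi_1(T)$ has pro-$\ell$ image under $\rho_\ell$ for each $\ell\mid N$.
Its image under $\prod_{\ell\mid N}\rho_\ell$ is pronilpotent, so it is the product of its projections $U_\ell$.
Each $U_\ell$ is open in $L\rtimes\Sp_{2g}(\Z_\ell)$ by Proposition \ref{Popen}.
By Lemma \ref{Ldeep}, there is a non-empty open subset of $\pi_1(T_0)$ whose elements have $m$-deep image under $\rho_\ell$ for every $\ell\mid N$.
The map $\pi_1(T_0')\to\pi_1(T_0)$ is surjective.
By the Chebotarev density theorem \cite[Thm.\ 7]{Se}, our open subset contains an arithmetic Frobenius element of a closed point $x\in T_0'$.

Let $\F_q$ be the residue field of $x$ and let $X\in S'(k)$ be the corresponding curve.
Suppose $n\Cer(X)=0$.
We must show that $N\mid n$.
Fix $\ell\mid N$ and let $(v,\gamma)$ be the image of the Frobenius element under $\rho_\ell$.
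Then $c_x$ is the class of $v$ in $H^1(\F_q,L)=L/(\gamma-1)L$.

Let $\alpha_1,\ldots,\alpha_{2g}$ be the eigenvalues of Frobenius on $T_\ell J_X$.
Choose a $p$-adic valuation on $\overline{\Q}$ for which $q$ has valuation $1$, and number the eigenvalues so that $\alpha_i$ has valuation $\lambda_i$.
The number
\[
\beta=\alpha_1\alpha_2\alpha_3/q
\]
has valuation $\sigma(X)-1<0$.
So no positive power of $\beta$ is an algebraic integer.
Now $\beta$ is an eigenvalue of Frobenius on the left side of (\ref{Esplit}), and it cannot occur on $T_\ell J_X$.
Hence it is an eigenvalue of $\gamma$ on $L$.
Let $u$ be as in (\ref{Edeep}).

By Section \ref{Sceresa}, the cycle $nZ_X$ is algebraically trivial over $k$.
It is therefore rationally equivalent to $\Xi_*(\mathfrak d)$, where $C$ is a smooth projective curve, possibly disconnected, $\mathfrak d$ is a divisor of degree zero on each component of $C$, and $\Xi$ is a $2$-cycle on $C\times J_X$.
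These data, including the rational equivalence, are defined over some $\F_{q^r}$.
The correspondence $\Xi$ induces a map $\xi:T_\ell J_C\to L$ which commutes with the Frobenius of $\F_{q^r}$.
By functoriality of the Abel--Jacobi map, the restriction of $nc_x$ to $\F_{q^r}$ comes from $H^1(\F_{q^r},T_\ell J_C)$.
In terms of cocycles, this says that
\begin{equation}\label{Ecocycle}
n(1+\gamma+\cdots+\gamma^{r-1})v\in(\gamma^r-1)L+\xi(T_\ell J_C).
\end{equation}

Frobenius acts on the linear form $u\circ\xi$ by $\beta^r$.
All its eigenvalues on $T_\ell J_C$ are algebraic integers, so $u\circ\xi=0$.
Applying $u$ to (\ref{Ecocycle}) gives
\[
n\,\frac{\beta^r-1}{\beta-1}\,u(v)\in(\beta^r-1)\overline{\Z}_\ell .
\]
Since $\beta^r\neq 1$, it follows that $|n|\,|u(v)|\leq|\beta-1|<\ell^{-m}|u(v)|$.
Thus $\ell^m\mid n$.
This holds for all $\ell\mid N$, which proves (F).

\medskip\noindent
(G) Suppose $n\Cer(X)=0$ for some $n\geq 1$ at a geometric generic point $X$ of $S$.
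The algebraic equivalence involves finitely many curves, cycles and rational functions.
It therefore spreads out over an integral $k$-variety which dominates $S$.
Then $n\Cer(X')=0$ for all $k$-points $X'$ of a dense open substack of $S$.
This contradicts (F) for any $N>n$ prime to $p$.
\end{proof}

\section{Results for the $p$-Rank Strata}\label{Sresults}

By Proposition \ref{Pcrit}, it remains to find a curve with $\sigma<1$ in the closure of each component.
This is immediate when $f\geq 2$.
When $f=1$ we use a curve with a component of genus $3$, and when $f=0$ we need one with a component of genus $4$.

\subsection{The case of positive $p$-rank}

\begin{theorem}\label{Tpositive}
Suppose $g\geq 3$ and $2\leq f\leq g$, or $g\geq 4$ and $f=1$.
Then every irreducible component $S$ of $\M_g^f$ satisfies {\rm (F)} and {\rm (G)}.
\end{theorem}

\begin{proof}
Let $f\geq 2$.
Then $\lambda_1=\lambda_2=0$.
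Also $\lambda_3\leq 1/2$, by symmetry of the slopes and because $g\geq 3$.
So $\sigma\leq 1/2$ on $S$.

Let $f=1$ and $g\geq 4$.
Apply Proposition \ref{PAP} with $(g_1,f_1)=(3,0)$ and $(g_2,f_2)=(g-3,1)$.
Each component of $\M_3^0$ has dimension $3$, so by Section \ref{Snewton} it contains a curve with slopes $1/3$ and $2/3$.
Thus $\overline S$ contains a curve with $\sigma\leq 0+1/3+1/3$.
In both cases, Proposition \ref{Pcrit} applies.
\end{proof}

\subsection{Curves of genus $4$ and $p$-rank $0$}

Achter and Pries \cite{AP2} showed that at least one component of $\M_4^0$ has generic slopes $1/4$ and $3/4$.
We need this for every component.
To prove it, we compare the directions in which the Torelli locus and the Newton stratum $W$ leave $\A_1\times\A_3$.

Let $Y$ be a smooth curve of genus $3$, let $(E,o)$ be an elliptic curve, and put $A=E\times J_Y$.
Choose a non-zero invariant differential $\omega_0$ on $E$ and a basis $\omega_1,\omega_2,\omega_3$ of $H^0(Y,\omega_Y)$.
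The cotangent space of $\A_4$ at $A$ is the symmetric square of the span of $\omega_0,\ldots,\omega_3$.
In the formal deformation space of $A$, the product locus is smooth.
It has equations $z_1=z_2=z_3=0$ with $dz_i=\omega_0\omega_i$ at the closed point.

The first lemma is an algebraic form of Fay's degeneration formula \cite[Ch.\ III]{Fay}.

\begin{lemma}\label{LFay}
Let $X=\kappa((E,o),(Y,x))$.
On the deformation space of $X$, let $t=0$ be the equation of the boundary.
Then $\tau^*z_i=tw_i$, where the value of $(w_1,w_2,w_3)$ at the closed point is a non-zero multiple of $(\omega_1(x),\omega_2(x),\omega_3(x))$.
\end{lemma}

\begin{proof}
The functions $\tau^*z_i$ vanish when $t=0$, so they have the form $tw_i$.
Let $\pi$ be the universal deformation of $X$, with local equation $uv=t$ at the node, where $u$ is a coordinate on $E$ and $v$ is a coordinate on $Y$.
The sheaf of differentials on the base with logarithmic poles along $t=0$ is $\pi_*\omega_\pi^{\otimes 2}$.
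Under this identification, $\tau^*$ is multiplication of differentials.
Along $t=0$, the coefficient of $dt/t$ is, up to sign, the coefficient of $(du/u)^2$ at the node.

Extend each $\omega_i$ to a section $\tilde\omega_i$ of $\pi_*\omega_\pi$ which, along $t=0$, vanishes on the other component of the curve.
Near the node, $\tilde\omega_0=ua_0\,du/u$ and $\tilde\omega_j=va_j\,dv/v$ for $j\geq 1$.
Here $a_0$ and $a_j$ take the values $\omega_0(o)$ and $\omega_j(x)$ at the node of $X$.
So $\tilde\omega_0\tilde\omega_j$ is divisible by $t$, and it equals $-ta_0a_j(du/u)^2$ near the node.

Along the product locus, the $dz_i$ are conormal to it.
Hence
\[
\tau^*dz_i=\sum_{j=1}^3b_{ij}\,\tilde\omega_0\tilde\omega_j+t\eta_i,
\]
where $(b_{ij})$ is the identity matrix at the closed point and $\eta_i$ is a regular differential on the base.
Compare the coefficients of $dt/t$ modulo $t^2$.
This gives $w_i=\pm\omega_0(o)\omega_i(x)$ at the closed point, with a sign independent of $i$.
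\end{proof}

The second lemma uses the pencils of Moret-Bailly \cite{MB}.

\begin{lemma}\label{LMB}
Suppose $E$ is supersingular and $J_Y$ has $a$-number $2$, so that its largest subgroup of the form $\alpha_p^a$ is $\alpha_p^2$.
For all but finitely many points $[v_Y]$ of the line $\PP(\Lie\alpha_p^2)\subset\PP(\Lie J_Y)$, there is a family over $\PP^1$ of principally polarized abelian varieties isogenous to $A$ with the following property.
One fiber is $A$, and the tangent vector of the family there is a non-zero multiple of $v\otimes v$, where $v=(v_E,v_Y)\in\Lie A$ and $v_E\neq 0$.
\end{lemma}

\begin{proof}
Let $M$ be the covariant Dieudonn\'e module of a principally polarized abelian variety of dimension $n$ and $a$-number $a$.
Put $\overline M=M/pM$ and $K=\ker F\cap\ker V\subset\overline M$.
Then $\dim K=a$ and $K^\perp=F\overline M+V\overline M$.
For $y,y'\in K$, write $y'=Vy''$ and set $\phi(y,y')=\langle y,y''\rangle$.
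This is well defined, linear in $y$ and $p^{-1}$-linear in $y'$.

Suppose $\phi(y,y)=0$ for all $y$.
Since $k$ is infinite, $\phi$ then vanishes identically.
This means that $V^{-1}K\subset K^\perp$, so $K\subset V^2\overline M$ and $a\leq n-a$.
This inequality fails for both $E$ and $J_Y$.
So $\phi(y_Y,y_Y)\neq 0$ for all but finitely many lines $ky_Y$ in the space $K$ of $J_Y$.
For each such line, there is a non-zero $y_E$ in the space $K$ of $E$ with $\phi(y_E,y_E)=-\phi(y_Y,y_Y)$.

Now let $M$ be the module of $A$ and let $y\in M$ lift $(y_E,y_Y)$.
Then $Fy,Vy\in pM$, and $p^2$ divides $\langle y,Fy\rangle$ and $\langle y,Vy\rangle$.
Let $M^+$ be the lattice generated by $M$ and $p^{-1}y$.
Its dual is $M^-=\{m\in M: p\mid\langle m,y\rangle\}$.
The conditions on $y$ show that $F$ and $V$ map $M^+$ into $M^-$.

The line spanned by $(y_E,y_Y)$ corresponds to a subgroup $H\cong\alpha_p$ of $A$ with non-trivial projections to both factors.
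Let $v=(v_E,v_Y)$ span $\Lie H$.
The lattices $M^+$ and $M^-$ are the Dieudonn\'e modules of $A^+=A/H$ and of its dual $A^-$.
The composition $A^-\to A\to A^+$ is thus a polarization with kernel $\alpha_p^2$.
The subgroups $H_s\cong\alpha_p$ of this kernel form a family over $\PP^1$.
They are isotropic, because every lattice strictly between $M^-$ and $M^+$ is self-dual.
So the quotients $A_s=A^-/H_s$ form a principally polarized family, and $A$ is one of its fibers.

Consider the Kodaira--Spencer class of this family at $A$, as a symmetric bilinear form on the invariant differentials of $A$.
The isogenies $A_s\to A^+$ have constant target.
Hence the kernel of the form contains the differentials pulled back from $A^+$.
These make up the annihilator of $\Lie H$, so the form is a multiple of $v\otimes v$.
If it were zero, then $A_s$ would be constant to first order.
By rigidity of homomorphisms, the same would hold for $A^-\to A_s$ and for its kernel $H_s$, which is false.
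\end{proof}

\begin{proposition}\label{Pgenus4}
The generic point of every component of $\M_4^0$ has slopes $1/4$ and $3/4$.
\end{proposition}

\begin{proof}
Suppose this fails for a component $S$.
Then $\tau(S)\subset W$.
Both have dimension $5$ and $W$ is irreducible.
Since $\tau$ is proper, it follows that $W\subset\tau(\M_4^{\ct})$.

For every $p$, there is a smooth curve $Y$ of genus $3$ with $p$-rank $0$ and $a$-number $2$ \cite[\S 4.4]{Pr}.
Let $E$ be supersingular.
Then $A=E\times J_Y$ lies in $W$, and so does each family from Lemma \ref{LMB}.
Fix one of them, with local parameter $s$ at $A$.
For a non-zero constant $c$, its equations satisfy
\[
z_i=c\,\omega_0(v_E)\,\omega_i(v_Y)\,s+O(s^2).
\]
So the limit of $(z_1:z_2:z_3)$ at $s=0$ is the point $[v_Y]$ of $\PP(\Lie J_Y)$.

By properness of $\tau$, this arc lifts to $\M_4^{\ct}$ after a finite extension of $k[[s]]$.
By the Torelli theorem, the special fiber of the lift is $\kappa((E,o),(Y,x))$ for some $x\in Y$.
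The identification of its Jacobian with $A$ is unique up to a polarized automorphism of $A$, and every such automorphism preserves the canonical image of $Y$ in $\PP(\Lie J_Y)$.
By Lemma \ref{LFay}, the limit of $(z_1:z_2:z_3)$ lies on that canonical image.

Thus the canonical image of $Y$ contains infinitely many points of the line $\PP(\Lie\alpha_p^2)$.
This is impossible, because it is an irreducible quartic or conic.
\end{proof}

\subsection{The case of $p$-rank $0$}

\begin{theorem}\label{Tzero}
Suppose $g\geq 4$.
Then every irreducible component $S$ of $\M_g^0$ satisfies {\rm (F)} and {\rm (G)}.
\end{theorem}

\begin{proof}
If $g=4$, then $S$ contains a curve with $\sigma=3/4$ by Proposition \ref{Pgenus4}.
If $g\geq 5$, apply Proposition \ref{PAP} with $(g_1,f_1)=(4,0)$ and $(g_2,f_2)=(g-4,0)$.
By Proposition \ref{Pgenus4}, some curve in $\overline S$ has a component of genus $4$ with slopes $1/4$ and $3/4$.
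This curve has $\sigma\leq 3/4$.
The result follows from Proposition \ref{Pcrit}.
\end{proof}

\section{Limitations and questions}\label{Squestions}

\subsection{Limitations of the slope criterion}

Suppose $g=3$ and $f\leq 1$.
The possible values of $(\lambda_1,\lambda_2,\lambda_3)$ are $(0,1/2,1/2)$, $(1/3,1/3,1/3)$ and $(1/2,1/2,1/2)$, so $\sigma\geq 1$ throughout the stratum.
Proposition \ref{Popen} still holds.
However, at every point over a finite field, all the eigenvalues of Frobenius on $L$ are algebraic integers.
The obstruction used in Proposition \ref{Pcrit} is therefore absent, and we make no claim in these two cases.

The method also gives no information about the $p$-part of the order of $\Cer(X)$.

\begin{question}
Does {\rm (F)} remain true when $N$ is divisible by $p$?
\end{question}

\subsection{Newton strata}

The proof of Proposition \ref{Pcrit} uses only three facts about $S$.
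A cover of $\overline S$ has open symplectic monodromy, $\overline S$ contains a family as in Lemma \ref{Lnonzero}, and $\sigma<1$ at some point of $\overline S$.
So (F) and (G) hold for every irreducible substack of $\M_g$ with these properties.
For a component of a Newton stratum, the third is determined by the polygon, but we do not know when the first two hold.

\begin{question}
Which components of Newton strata of $\M_g$ with $\sigma<1$ satisfy {\rm (G)}?
\end{question}

\end{document}
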